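\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[vmargin=1in, hmargin=1.25in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\bk{\Bbbk}
\newcommand\cI{\mathcal{I}}
\newcommand\cK{\mathcal{K}}
\newcommand\cB{\mathcal{B}}
\newcommand\cC{\mathcal{C}}
\newcommand\cJ{\mathcal{J}}
\newcommand\cT{\mathcal{T}}
\newcommand\tX{\widetilde{X}}
\newcommand\tDelta{\widetilde{\Delta}}
\newcommand\tf{\widetilde{f}}
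\newcommand\hZ{\widehat{Z}}
\newcommand\hf{\widehat{f}}
\newcommand\one{\mathbf{1}}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\PMod}{PMod}
\DeclareMathOperator{\Sp}{Sp}

\title{\vspace{-40pt}The homology of the Johnson kernel\\ inside the homology of the Torelli group\vspace{-15pt}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\vspace{-30pt}
\begin{abstract}
\noindent
Gaifullin asked whether the top homology group of the Johnson kernel has infinitely generated
image in the homology of the Torelli group, and whether this image stays infinite-dimensional
over $\Q$.  We answer both questions affirmatively in every genus $g \geq 3$.  We prove the same
for every term of the Johnson filtration and of the lower central series of the Torelli group,
with coefficients in any field.
\end{abstract}

\section{Introduction}
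\label{section:introduction}

Let $\Sigma_g$ be a closed oriented surface of genus $g$ and let $\Mod_g$ be its mapping class group.
The Torelli group $\cI_g$ is the kernel of the surjection $\Mod_g \rightarrow \Sp_{2g}(\Z)$ given by
the action on $\HH_1(\Sigma_g)$.  The Johnson kernel $\cK_g < \cI_g$ is the subgroup generated by
Dehn twists about separating curves.  Both groups have infinitely generated homology in degree $2g-3$.
We study two questions about how these facts are related:
\begin{itemize}
\item Does an infinite-rank part of $\HH_{2g-3}(\cK_g)$ survive in $\HH_{2g-3}(\cI_g)$?
\item Does this still happen when $\cK_g$ is replaced by subgroups lying arbitrarily deep in the
lower central series of $\cI_g$?
\end{itemize}

\paragraph{Infinitely generated homology.}
In genus $2$ we have $\cK_2 = \cI_2$, and Mess \cite{Mess} proved that this group is free of
infinite rank.  For $g \geq 3$, the following is known.
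\begin{itemize}
\item[(i)] Bestvina--Bux--Margalit \cite{BBM} proved that $\cI_g$ and $\cK_g$ have cohomological
dimensions $3g-5$ and $2g-3$, and that $\HH_{3g-5}(\cI_g)$ is infinitely generated.
\item[(ii)] Gaifullin \cite{GaifullinTorelli} proved that $\HH_k(\cI_g)$ has infinite rank for
$2g-3 \leq k \leq 3g-6$.
\item[(iii)] Gaifullin \cite{GaifullinKernel} proved that $\HH_{2g-3}(\cK_g)$ has infinite rank.
Minahan \cite{Minahan} proved that the later terms of the Johnson filtration also have infinitely
generated homology in degree $2g-3$.
\end{itemize}

\paragraph{The Johnson kernel.}
In degree $2g-3$, both of Gaifullin's families consist of abelian cycles, that is, of fundamental
classes of tori spanned by commuting mapping classes.  The two families do not match up.  His
cycles in $\cI_g$ do not come from $\cK_g$ (see \cite[\S 1]{GaifullinKernel}).  His cycles in
$\cK_g$ are made of separating twists, and Vladimirov \cite{Vladimirov} has since shown that such cycles are killed
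by $2$ in the homology of $\cI_g$.

Gaifullin \cite[Question 1.4]{GaifullinKernel} asked whether the image of $\HH_{2g-3}(\cK_g)$ in
$\HH_{2g-3}(\cI_g)$ is infinitely generated, and whether it is infinite-dimensional with rational
coefficients.  Our first theorem answers both parts.

\begin{maintheorem}
\label{maintheorem:kernel}
For $g \geq 3$, the map $\HH_{2g-3}(\cK_g;\Q) \rightarrow \HH_{2g-3}(\cI_g;\Q)$ has
infinite-dimensional image.  In particular, the image of
$\HH_{2g-3}(\cK_g) \rightarrow \HH_{2g-3}(\cI_g)$ is not finitely generated.
\end{maintheorem}

\paragraph{Deeper subgroups.}
Our classes will all be translates of a single one.  Fix a symplectic basis
$a_1,b_1,\ldots,a_g,b_g$ for $\HH_1(\Sigma_g)$.  An element of $\Sp_{2g}(\Z)$ fixing every $a_i$ has
the form
\[b_i \mapsto b_i + \sum_{j=1}^g \mu_{ij} a_j\]
for a symmetric integer matrix $(\mu_{ij})$, and we identify it with this matrix.  Let
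$\Lambda < \Sp_{2g}(\Z)$ consist of the matrices $(\mu_{ij})$ with zero diagonal, so
$\Lambda \cong \Z^{\binom{g}{2}}$.  Conjugation makes $\HH_{\ast}(\cI_g)$ into a module over
$\Sp_{2g}(\Z)$, and hence over $\Lambda$.

\begin{maintheorem}
\label{maintheorem:deep}
For $g \geq 3$, let $\Gamma < \cI_g$ be a normal subgroup of $\Mod_g$ such that $\cI_g/\Gamma$ is
polycyclic.  Then the image of $\HH_{2g-3}(\Gamma) \rightarrow \HH_{2g-3}(\cI_g)$ contains a class
whose $\Lambda$-translates are linearly independent in $\HH_{2g-3}(\cI_g;\bk)$ for every field $\bk$.
In particular, this image contains a copy of $\Z[\Lambda]$.
\end{maintheorem}

Johnson \cite{JohnsonI} proved that $\cI_g$ is finitely generated for $g \geq 3$, so its nilpotent
quotients are polycyclic.  Theorem \ref{maintheorem:deep} therefore applies to each term
$\gamma_k(\cI_g)$ of the lower central series and to each term of the Johnson filtration.

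\begin{remark}
It follows that $\HH_{2g-3}(\Gamma';\bk)$ is infinite-dimensional for every field $\bk$ and every subgroup
$\Gamma' < \cI_g$ containing some $\gamma_k(\cI_g)$.  This includes the infinite generation in (iii) and the case $k=2g-3$ of (ii),
neither of which is used in our proof.
\end{remark}

\begin{remark}
Genus $2$ behaves differently: there $2g-3=1$, and the map
$\HH_1(\gamma_2(\cI_2)) \rightarrow \HH_1(\cI_2)$ is zero.
\end{remark}

\paragraph{Cohomology.}
A standard way to build cohomology classes on $\cI_g$ is to pull them back from nilpotent quotients,
for instance along the Johnson homomorphism.  Our last theorem says that even the ideal generated by
all such classes misses a large part of the cohomology in degree $2g-3$.

\begin{maintheorem}
\label{maintheorem:cohomology}
For $g \geq 3$ and a field $\bk$, let $\mathfrak{a} \subset \HH^{\ast}(\cI_g;\bk)$ be the ideal generated
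by the positive-degree classes pulled back from nilpotent quotients of $\cI_g$.  Then
$\HH^{\ast}(\cI_g;\bk)/\mathfrak{a}$ is infinite-dimensional in degree $2g-3$.
\end{maintheorem}

\paragraph{Method.}
Cutting $\Sigma_g$ along $g$ curves gives a sphere with $2g$ punctures.  The configurations in which
the punctures lie in a fixed order on a circle form an open cell $\Delta$ of dimension $2g-3$ in the
moduli space of this sphere.  For a suitable order, there is a homomorphism to $\Z$ that is positive on
all the Dehn twists around the faces of $\Delta$.  Spinning the faces along these twists gives a disk whose
boundary is arbitrarily high with respect to this homomorphism.  A Noetherian argument caps off the
disk without coming back down, which yields a cycle with intersection number $\pm 1$ with a lift of $\Delta$.
We then show that any such cycle survives in $\cI_g$.

The spinning construction is a power series version of the regularized, or generalized Pochhammer, cycles from the theory of
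hypergeometric integrals; see Kita--Yoshida \cite{KitaYoshida}, and Mizera \cite{Mizera} for the case of associahedra.
Filtering chains by height is as in Bieri--Renz \cite{BieriRenz}.  To detect the cycle we use the
complex of cycles of \cite{BBM}.  Vertex stabilizers in this complex are also the source of the classes in (i) and (iii),
and the idea of isolating an orbit of multicurves to avoid computing differentials appears in
\cite{GaifullinTorelli}.

\paragraph{Outline.}
We describe the punctured sphere and the cell $\Delta$ in \S \ref{section:sphere}, build the cycle in
\S \ref{section:build}, and detect it in \S \ref{section:detect}.  The three theorems are
deduced in \S \ref{section:main}.

\paragraph{Conventions.}
From now on $g \geq 3$, and we set
\[n = 2g, \qquad m = 2g-2, \qquad d = 2g-3.\]
Homology has $\Z$-coefficients unless others are given.  Curves are simple, closed, essential, and nonperipheral,
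and are considered up to isotopy.  We fix the handedness of the Dehn twist $T_c$ so that if
$[c] = \sum c_i a_i$, then $T_c$ acts on $\HH_1(\Sigma_g)$ by the matrix $(c_i c_j)$.

\section{The punctured sphere}
\label{section:sphere}

This section sets up the objects shared by the two halves of the proof.

\subsection{Its mapping class group}

Choose disjoint oriented curves $\alpha_1,\ldots,\alpha_g$ with $[\alpha_i] = a_i$, and let $\alpha$ be their
union.  The surface $\Sigma_g \setminus \alpha$ is a sphere with $n$ punctures.  Label the punctures by
$\Z/n$, giving the left side of $\alpha_i$ the label $i$ and the right side the label $g+i$.
Define the following:
\begin{itemize}
\item $G < \Mod_g$ is the preimage of $\Lambda$, so $G/\cI_g = \Lambda$.
\item $P < G$ is the subgroup fixing each oriented curve $\alpha_i$.
\item $\theta\colon P \rightarrow \Lambda$ is the natural map, so $\ker(\theta) = P \cap \cI_g$.
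\end{itemize}

\begin{lemma}
\label{lemma:identifyp}
Cutting along $\alpha$ gives an isomorphism from $P$ to the pure mapping class group
$\PMod(\Sigma_g \setminus \alpha)$.  The map $\theta$ is surjective.
\end{lemma}
\begin{proof}
The subgroup of $\Mod_g$ fixing each oriented $\alpha_i$ surjects onto $\PMod(\Sigma_g \setminus \alpha)$,
with kernel generated by the commuting twists $T_{\alpha_i}$ (see \cite[Proposition 3.20]{FarbMargalit}).  This
kernel maps isomorphically onto the group of diagonal matrices $(\mu_{ij})$.  Each of its cosets
thus contains exactly one element of $P$, which proves the first claim.

Let $c$ be a curve on $\Sigma_g \setminus \alpha$, and let $S \subset \Z/n$ be the set of punctures on one
side of it.  For a suitable orientation, we have
\begin{equation}
\label{eqn:class}
[c] = \sum_{i=1}^g c_i a_i \quad \text{with} \quad c_i = \one_S(i) - \one_S(g+i).
\end{equation}
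Regarding $T_c \in \PMod(\Sigma_g \setminus \alpha)$ as an element of $P$, its image $\theta(T_c)$ is the
off-diagonal part of $(c_i c_j)$.  The sets $S = \{i,j\}$ with $1 \leq i < j \leq g$ give a basis for $\Lambda$.
\end{proof}

We identify $P$ with $\PMod(\Sigma_g \setminus \alpha)$.  Call a curve on $\Sigma_g \setminus \alpha$
{\em consecutive} if it divides the punctures into two cyclic intervals of $\Z/n$.  Define a surjective
homomorphism $\phi\colon \Lambda \rightarrow \Z$ by
\[\phi\big((\mu_{ij})\big) = \mu_{12} + \mu_{23} + \cdots + \mu_{g-1,g} - \mu_{1g}.\]
The next lemma is the reason for our labeling, and it is where we need $g \geq 3$.

\begin{lemma}
\label{lemma:positive}
If $c$ is consecutive, then $\phi(\theta(T_c)) \geq 1$.
\end{lemma}
\begin{proof}
The punctures on one side of $c$ form a set $S = \{s,\ldots,s+\ell-1\}$ with $2 \leq \ell \leq g$.  Use
the formula in \eqref{eqn:class} to define $c_i$ for all $i \in \Z/n$.  Then $c_{g+i} = -c_i$, so $c_i c_{i+1}$ depends only on $i$
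modulo $g$.  It follows that
\[\phi(\theta(T_c)) = \sum_{i=1}^{g} c_i c_{i+1} = \sum_{i=s}^{s+g-1} c_i c_{i+1}.\]
The sequence $c_s,\ldots,c_{s+g}$ consists of $\ell$ ones, then $g-\ell$ zeros, and finally $-1$.  The sum
is therefore $\ell-1$ if $\ell<g$, and is $g-2$ if $\ell = g$.
\end{proof}

\subsection{Its moduli space}
\label{section:moduli}

The group $P$ acts freely on the Teichm\"uller space $\cT$ of $\Sigma_g \setminus \alpha$, and
$X = \cT/P$ is a $K(P,1)$.  Placing the puncture $n$ at $\infty$, we view $X$ as the space of tuples
$(z_1,\ldots,z_{n-1})$ of distinct points of $\C$ up to complex affine maps.  We use the gaps
$y_i = z_{i+1}-z_i$ as homogeneous coordinates, so
\[X = \Big\{[y_1:\cdots:y_m] \in \C\mathrm{P}^{d} \;\Big|\; \text{$\sum_{i \in I} y_i \neq 0$ for all intervals $I \subset \{1,\ldots,m\}$}\Big\}.\]
Here and below, an interval is a nonempty set of consecutive integers.

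Let $\Delta \subset X$ be the closed subset where every $y_i/y_1$ is a positive real number.  It is
contained in the open set $V \subset X$ where every $y_i/y_1$ has positive real part.  Taking the
moduli and arguments of these ratios gives a homeomorphism
\begin{equation}
\label{eqn:tube}
V \cong \Delta \times (-\pi/2,\pi/2)^d, \qquad \text{with $\Delta \cong (0,\infty)^d$}.
\end{equation}
Set $\tX = \cT/\ker(\theta)$.  This is a regular cover of $X$ with deck group $\Lambda$, and it is trivial
over $V$.  Fix a lift $\tDelta$ of $\Delta$.  Its translates $\lambda \tDelta$ form a locally finite family of
disjoint closed sets.  By \eqref{eqn:tube} and excision, we have an intersection number
\[u\colon \HH_d(\tX) \longrightarrow \HH_d(\tX,\tX \setminus \tDelta) \cong \Z.\]
We also write $u$ for the corresponding map with coefficients in a field.

Finally, use the collar lemma to fix $\epsilon>0$ such that distinct simple closed geodesics of length less than
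$\epsilon$ on a complete hyperbolic surface are disjoint.

\begin{lemma}
\label{lemma:short}
On the hyperbolic surface given by a point of $\Delta$, every simple closed geodesic $c$ of length less
than $\epsilon$ is consecutive.
\end{lemma}
\begin{proof}
We can assume that the punctures lie on $\R \cup \{\infty\}$ in their cyclic order.  Complex conjugation is then an
isometry, so $\overline{c}$ is equal to or disjoint from $c$.  These two curves partition the punctures in the same way.
If they were disjoint, they would bound an unpunctured annulus, which is impossible for geodesics.
Thus $\overline{c}=c$.

Conjugation fixes the punctures, so it preserves both disks bounded by $c$.  It therefore reverses
the orientation of $c$, and has exactly two fixed points on it.  In other words, $c$ meets
$\R \cup \{\infty\}$ in exactly two points.  The lemma follows.
\end{proof}

\section{Building the cycle}
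\label{section:build}

The goal of this section is the following.

\begin{proposition}
\label{proposition:build}
Let $N < \ker(\theta)$ be a normal subgroup of $P$ such that $Q = P/N$ is polycyclic.  Then the
composition
\[\HH_d(N) \longrightarrow \HH_d(\ker(\theta)) = \HH_d(\tX) \stackrel{u}{\longrightarrow} \Z\]
is surjective.
\end{proposition}

Fix such an $N$.  We continue to write $\theta$ for the induced map $Q \rightarrow \Lambda$, and abbreviate
$\phi \circ \theta\colon Q \rightarrow \Z$ to $\phi$.

\subsection{A map from Euclidean space}

Let $\cJ$ be the set of intervals $J \subsetneq \{1,\ldots,m\}$.  Say that $J,J' \in \cJ$ are
{\em compatible} if one contains the other or if $J \cup J'$ is not an interval.  In a pairwise compatible
family, the maximal members are disjoint and nonadjacent.  Consequently:
\begin{equation}
\label{eqn:cover}
\text{if a pairwise compatible family covers an interval $I$, some member contains $I$.}
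\end{equation}
Let $E \subset [0,\infty)^{\cJ}$ be the set of points $s = (s_J)$ whose support is pairwise compatible.
Write $e_J \in E$ for the coordinate vectors and $\one_J \in \R^m$ for the indicator vectors, and let
$\one = (1,\ldots,1) \in \R^m$.  The following lemma describes the normal fan of Loday's associahedron
\cite{Loday}.  We include its short proof.

\begin{lemma}
\label{lemma:fan}
The map $p\colon E \rightarrow \R^m/\R\one \cong \R^d$ given by $p(s) = \sum s_J \one_J$ is a
homeomorphism.  If $p(s)$ lies in the image of $\Z^m$, then every $s_J$ is an integer.
\end{lemma}
\begin{proof}
Each point of $\R^m/\R\one$ has a unique representative $w$ whose smallest entry is $0$.  By
\eqref{eqn:cover}, for $p(s)$ this representative is $w=\sum s_J \one_J$.  The maximal members of the support
of $s$ are the maximal intervals $J$ on which $w$ is positive.  For each of them,
\eqref{eqn:cover} shows that $s_J = \min_{i \in J} w_i$.  Subtracting these terms from $w$ shrinks its support,
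and repeating this recovers all of $s$.

Applied to an arbitrary $w$ with smallest entry $0$, the same procedure produces a point of $E$, which is integral
if $w$ is.  Thus $p$ is bijective.  It is linear and injective on each of the finitely many orthants making up $E$,
so it is proper, and hence a homeomorphism.
\end{proof}

Set $\delta = 1/(4m)$ and define $\rho\colon [0,\infty) \rightarrow \C^{\ast}$ by
\[\rho(s) = \begin{cases}
\delta^s & \text{if $s \leq 1$},\\
\delta e^{2\pi \sqrt{-1} (s-1)} & \text{if $s \geq 1$}.\end{cases}\]
Its image $Y$ is a graph with vertices $1$ and $\delta$, an edge joining them, and a loop at $\delta$.  Let
$Z \subset Y^{\cJ}$ be the finite subcomplex of points $w=(w_J)$ for which $\{J \mid w_J \neq 1\}$ is pairwise compatible.

\begin{lemma}
\label{lemma:welldefined}
The formulas $y_i = \prod_{J \ni i} w_J$ define a map $Z \rightarrow X$.
\end{lemma}
\begin{proof}
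Fix $w \in Z$ and an interval $I$.  Divide each term of $\sum_{i \in I} y_i$ by $\prod_{J \supset I} w_J$.  The
$i^{\text{th}}$ term becomes the product of the $w_J$ with $i \in J$ and $I \not\subset J$.  By \eqref{eqn:cover},
one of these terms equals $1$.  Each of the others is either a positive real number or has modulus at most
$\delta$.  Their sum thus has real part at least $1-m\delta>0$.
\end{proof}

Let $\hZ \rightarrow Z$ be the pullback of the regular $Q$-cover $\cT/N \rightarrow X$.  Applying $\rho$ to each
coordinate gives a map $E \rightarrow Z$.  If we subdivide $E$ into unit cubes, this map takes each open cube
homeomorphically onto an open cell.  Since $E$ is contractible, it lifts to $\hf\colon E \rightarrow \hZ$.  Consider the maps
\[E \stackrel{\hf}{\longrightarrow} \hZ \longrightarrow \cT/N \longrightarrow \tX \longrightarrow X,\]
and let $\tf\colon E \rightarrow \tX$ and $f\colon E \rightarrow X$ be the compositions.  The connected set
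$K = E \cap [0,1]^{\cJ}$ satisfies $f(K) \subset \Delta$.  Choose the lift $\hf$ so that $\tf(K) \subset \tDelta$.

\begin{lemma}
\label{lemma:periodic}
There are elements $t_J \in Q$ such that
\[\hf(s+e_J) = t_J \cdot \hf(s) \quad \text{for all $s \in E$ with $s_J \geq 1$}.\]
The integers $\phi(t_J)$ for $J \in \cJ$ are nonzero and all have the same sign.
\end{lemma}
\begin{proof}
The set of $s \in E$ with $s_J \geq 1$ is connected, and on it $\hf(s+e_J)$ and $\hf(s)$ lift the same map
to $Z$.  They therefore differ by a deck transformation $t_J$, namely the monodromy of the loop $f(r e_J)$ with $1 \leq r \leq 2$.

Write $J = \{j,\ldots,j'\}$ and normalize $z_j=0$.  Along this loop, the points $z_j,\ldots,z_{j'+1}$
make one rigid counterclockwise turn inside the disk $|z|<1/4$.  The other points stay within distance $1/4$ of
distinct nonzero integers.  The loop thus represents a Dehn twist about a curve enclosing the punctures $j,\ldots,j'+1$,
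with a handedness that does not depend on $J$.  This curve is consecutive, so Lemma \ref{lemma:positive} applies.
\end{proof}

For the rest of this section, we replace $\phi$ by $-\phi$ if necessary so that all $\phi(t_J) \geq 1$.

\begin{lemma}
\label{lemma:degree}
We have $\tf^{-1}(\tDelta) = K$, and $\tf$ takes the orientation class in $\HH_d(E,E \setminus K)$ to a generator of
$\HH_d(\tX,\tX \setminus \tDelta)$.
\end{lemma}
\begin{proof}
For $s \in E$ and $0 \leq r \leq 1$, let $s^{(r)} \in E$ have coordinates $\max(s_J - r,0)$.  By the definition
of $\rho$, the vector of arguments of the coordinates $y_i$ of $f(s)$ is represented by $2\pi\, p(s^{(1)})$.

Suppose that $\tf(s) \in \tDelta$.  These arguments then agree modulo $2\pi$, so by Lemma \ref{lemma:fan} the coordinates
$k_J$ of $s^{(1)}$ are integers.  Since $s - s^{(1)} \in K$, Lemma \ref{lemma:periodic} shows that
$\tf(s) \in \lambda \tDelta$ for some $\lambda \in \Lambda$ with $\phi(\lambda) = \sum k_J \phi(t_J)$.  The translates of
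$\tDelta$ are disjoint, so $\lambda$ is trivial.  This forces all the $k_J$ to vanish, i.e., $s \in K$.

Near $K$, the composition of $f$ with the projection to the second factor in \eqref{eqn:tube} is the map
$s \mapsto 2\pi\, p(s^{(1)})$.  This formula defines a proper map $E \rightarrow \R^d$ with zero set $K$, so it suffices
to show that this map has degree $\pm 1$.  Letting $r$ decrease from $1$ to $0$, the maps $s \mapsto 2\pi\, p(s^{(r)})$ give a proper homotopy from it to the
homeomorphism $2\pi\, p$.
\end{proof}

\subsection{Capping off (Proposition \ref{proposition:build})}

Choose one cell $e$ from each of the finitely many $Q$-orbits of cells of $\hZ$, and say that the cell $q \cdot e$ has
{\em height} $\phi(q)$.  Let $C_{\ast}$ be the cellular chain complex of $\hZ$, and let $C_k^{\geq r} \subset C_k$ be
spanned by the $k$-cells of height at least $r$.

\begin{lemma}
\label{lemma:fill}
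There is some $r_1 \geq 0$ such that for all $r \in \Z$, every element of $\partial C_d \cap C_{d-1}^{\geq r}$ is the
boundary of an element of $C_d^{\geq r-r_1}$.
\end{lemma}
\begin{proof}
Pick $\tau \in Q$ with $\phi(\tau)=1$.  Let $A \subset \Z[Q]$ be spanned by the $q \in Q$ with $\phi(q) \geq 0$.
This is a skew polynomial ring in $\tau$ over $\Z[\ker(\phi)]$, twisted by an automorphism.  The group $\ker(\phi) < Q$ is polycyclic, so its
group ring is left Noetherian by a theorem of Hall \cite{Hall}.  By the Hilbert basis theorem, so is $A$.

The $A$-module $C_{d-1}^{\geq 0}$ is finitely generated.  Its submodule $\partial C_d \cap C_{d-1}^{\geq 0}$ is
therefore generated by finitely many elements $\partial w_i$.  Choose $r_1$ such that all the $w_i$ lie in
$C_d^{\geq -r_1}$.  This proves the lemma for $r=0$, and multiplying by $\tau^r$ gives the general case.
\end{proof}

\begin{proof}[Proof of Proposition \ref{proposition:build}]
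Since $\cT/N$ is a $K(N,1)$, it is enough to find a $d$-cycle in $\hZ$ whose image in $\tX$ has intersection number $\pm 1$
with $\tDelta$.

The closure of each of our chosen cells $e$ has compact image in $\tX$, which meets only finitely many translates of $\tDelta$.  There
is thus some $r_0$ such that the closure of every cell of height at least $r_0$ maps into $\tX \setminus \tDelta$.

Orient $E \cong \R^d$.  For an integer $R \geq 2$, let $D_R$ be the sum of the oriented unit $d$-cubes in
$E \cap [0,R]^{\cJ}$.  It represents the orientation class in $\HH_d(E,E \setminus K)$, and on each cube of
$\partial D_R$ some coordinate equals $R$.  By Lemma \ref{lemma:periodic}, the image of such a cube under $\hf$ is obtained from
the image of one of the finitely many cubes in $E \cap [0,2]^{\cJ}$ by applying a product of at least $R-2$ of the elements $t_J$.
Since $\phi(t_J) \geq 1$, for large $R$ we have
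\[\partial \hf_{\ast}(D_R) \in C_{d-1}^{\geq r_0+r_1}.\]
Lemma \ref{lemma:fill} now provides $w \in C_d^{\geq r_0}$ such that $\hf_{\ast}(D_R) - w$ is a cycle.  The chain $w$
maps into $\tX \setminus \tDelta$.  The image of our cycle in $\HH_d(\tX,\tX \setminus \tDelta)$ is therefore
$\tf_{\ast}[D_R]$, which is a generator by Lemma \ref{lemma:degree}.
\end{proof}

\section{Detecting the cycle}
\label{section:detect}

We next show that a nonzero intersection number with $\tDelta$ forces a class to survive in the Torelli group.

\begin{proposition}
\label{proposition:detect}
Let $\bk$ be a field and let $z \in \HH_d(P \cap \cI_g;\bk) = \HH_d(\tX;\bk)$ satisfy $u(z) \neq 0$.  Then the
$\Lambda$-translates of the image of $z$ in $\HH_d(\cI_g;\bk)$ are linearly independent.
\end{proposition}

Let $F$ be the field of fractions of the Laurent polynomial ring $\bk[\Lambda]$.  Both $G$ and $P$ act on $F$ through
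their surjections onto $\Lambda$.  Since $F$ is flat over $\bk[\Lambda]$, Shapiro's lemma gives compatible isomorphisms
\begin{equation}
\label{eqn:localize}
\HH_d(G;F) = F \otimes_{\bk[\Lambda]} \HH_d(\cI_g;\bk) \quad \text{and} \quad
\HH_d(P;F) = F \otimes_{\bk[\Lambda]} \HH_d(\tX;\bk).
\end{equation}
We will use equivariant homology as in \cite[Chapter VII]{Brown}.  Recall that every $P$-space $W$ has a natural map
$\HH^P_{\ast}(W;F) \rightarrow \HH_{\ast}(P;F)$, which is an isomorphism when $W$ is contractible.

\subsection{The complex of cycles}

Set $x = a_1+\cdots+a_g$.  A {\em basic cycle} for $x$ is an expression of $x$ as a positive integer combination of
disjoint oriented curves on $\Sigma_g$ with linearly independent homology classes.  Let $\cB$ be the poset, under inclusion, of oriented
multicurves $M$ such that:
\begin{itemize}
\item $M$ is a nonempty union of supports of basic cycles for $x$; and
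\item no nontrivial nonnegative combination of the curves of $M$ is null-homologous.
\end{itemize}
This is the poset of cells of the complex of cycles, and we identify it with its order complex.  We need the following
theorem; see \cite[\S 3]{GaifullinKernel} for the definition in this form.

\begin{theorem}[{Bestvina--Bux--Margalit \cite[Theorem E]{BBM}}]
\label{theorem:contractible}
The complex $\cB$ is contractible.
\end{theorem}

Let $\cC$ be the curve complex of the punctured sphere $\Sigma_g \setminus \alpha$.

\begin{lemma}
\label{lemma:kernel}
The kernel of $\HH_d(P;F) \rightarrow \HH_d(G;F)$ lies in the image of $\HH_d^P(\cC;F)$.
\end{lemma}
\begin{proof}
The group $G$ fixes every $a_i$, so it acts on $\cB$.  The multicurve $\alpha$ is a minimal element of $\cB$,
and its stabilizer in $G$ is $P$.  Let $\cB'$ be the subposet obtained by deleting the $G$-orbit of $\alpha$.  A chain in $\cB$ that
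does not lie in $\cB'$ contains exactly one element of this orbit, namely its smallest element.  The simplicial chain complex
of $(\cB,\cB')$ is therefore induced from that of $(\cB_{\geq \alpha},\cB_{>\alpha})$, and Shapiro's lemma gives
\[\HH_d^G(\cB,\cB';F) \cong \HH_d^P(\cB_{\geq \alpha},\cB_{>\alpha};F).\]
The complex $\cB_{\geq \alpha}$ is a cone.  Using Theorem \ref{theorem:contractible}, we get maps
\[\HH_d^P(\cB_{\geq \alpha};F) = \HH_d(P;F) \longrightarrow \HH_d(G;F) = \HH_d^G(\cB;F)
\longrightarrow \HH_d^P(\cB_{\geq \alpha},\cB_{>\alpha};F)\]
whose composition is the map in the long exact sequence of the pair $(\cB_{\geq \alpha},\cB_{>\alpha})$.  The kernel in
the lemma thus lies in the image of $\HH_d^P(\cB_{>\alpha};F)$.  To finish, note that $M \mapsto M \setminus \alpha$ is a $P$-equivariant
order-preserving map from $\cB_{>\alpha}$ to the poset of simplices of $\cC$.
\end{proof}

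\subsection{Avoiding the cell (Proposition \ref{proposition:detect})}

Let $\cC_0 \subset \cC$ be the full subcomplex spanned by the curves that are not consecutive.  It is $P$-invariant, since
$P$ fixes each puncture.

\begin{lemma}
\label{lemma:discard}
The map $\HH_{\ast}^P(\cC_0;F) \rightarrow \HH_{\ast}^P(\cC;F)$ is an isomorphism.
\end{lemma}
\begin{proof}
Let $\sigma$ be a simplex of $\cC$ that does not lie in $\cC_0$, and let $c$ be a consecutive vertex of $\sigma$.  Distinct vertices of
$\sigma$ partition the punctures differently, so the stabilizer $P_{\sigma}$ fixes each of them.  Hence $T_c$ is
central in $P_{\sigma}$, and its action on $F$ induces the identity on $\HH_{\ast}(P_{\sigma};F)$.  This action is multiplication by the scalar
$\theta(T_c) \in F^{\ast}$, which is not $1$ by Lemma \ref{lemma:positive}.  We deduce that $\HH_{\ast}(P_{\sigma};F)=0$.  The
equivariant homology spectral sequence of $(\cC,\cC_0)$ thus has $E^1=0$, so $\HH^P_{\ast}(\cC,\cC_0;F)=0$.
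\end{proof}

\begin{lemma}
\label{lemma:avoid}
The image of $\HH_d^P(\cC_0;F)$ in $\HH_d(P;F) = \HH_d(X;F)$ lies in the image of $\HH_d(X \setminus \Delta;F)$.
\end{lemma}
\begin{proof}
For a vertex $c$ of $\cC_0$, let $U_c \subset \cT$ be the open set where the hyperbolic length $\ell_c$ is less than $\epsilon$.
Let $W$ be the union of the $U_c$.  By the choice of $\epsilon$, a collection of these sets can only intersect if the
corresponding curves span a simplex.  In that case, Fenchel--Nielsen coordinates identify the intersection with a nonempty product of
open intervals.  The $U_c$ thus form a locally finite good cover of $W$ with nerve $\cC_0$.

Normalizing the functions $\max(\epsilon - \ell_c,0)$ gives a partition of unity on $W$, and hence a $P$-equivariant map
$W \rightarrow \cC_0$.  By the nerve theorem (see \cite[\S 4.G]{Hatcher}), it is a homotopy equivalence.  Therefore
\[\HH_d^P(\cC_0;F) \cong \HH_d^P(W;F) = \HH_d(W/P;F),\]
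compatibly with the maps to $\HH_d(X;F)$.  Lemma \ref{lemma:short} says that $W/P \subset X \setminus \Delta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{proposition:detect}]
Assume that some nonzero element of $\bk[\Lambda]$ annihilates the image of $z$ in $\HH_d(\cI_g;\bk)$.  By
\eqref{eqn:localize}, the class $1 \otimes z \in \HH_d(P;F)$ then dies in $\HH_d(G;F)$.  Lemmas \ref{lemma:kernel},
\ref{lemma:discard}, and \ref{lemma:avoid} show that it comes from $\HH_d(X \setminus \Delta;F)$, so it also dies in
\[\HH_d(X,X \setminus \Delta;F) = F \otimes_{\bk[\Lambda]} \HH_d(\tX,\tX \setminus \Lambda \tDelta;\bk).\]
By \eqref{eqn:tube} and excision, $\HH_d(\tX,\tX \setminus \Lambda \tDelta;\bk)$ is a free $\bk[\Lambda]$-module of rank $1$,
with one $\bk$-basis vector for each translate of $\tDelta$.  It injects into its localization, so the image of $z$
in it is zero.  But the coefficient of $\tDelta$ in this image is $u(z) \neq 0$, a contradiction.
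\end{proof}

\section{Proofs of the main theorems}
\label{section:main}

It remains to assemble the pieces.

\subsection{Homology (Theorems \ref{maintheorem:kernel} and \ref{maintheorem:deep})}

\begin{proof}[Proof of Theorem \ref{maintheorem:deep}]
We are given $\Gamma < \cI_g$ that is normal in $\Mod_g$, with $\cI_g/\Gamma$ polycyclic.  Set $N = P \cap \Gamma$, so
$N < \ker(\theta)$.  The short exact sequence
\[1 \longrightarrow \cI_g/\Gamma \longrightarrow G/\Gamma \longrightarrow \Lambda \longrightarrow 1\]
shows that $G/\Gamma$ is polycyclic, and hence so is its subgroup $P/N$.  Proposition \ref{proposition:build} gives
a class in $\HH_d(N)$ whose image $z \in \HH_d(P \cap \cI_g)$ has $u(z)=1$.  This number is nonzero in every field $\bk$.
By Proposition \ref{proposition:detect}, the $\Lambda$-translates of the image of $z$ are linearly independent in
$\HH_d(\cI_g;\bk)$.

Since $N < \Gamma$, the image of $z$ in $\HH_d(\cI_g)$ comes from $\HH_d(\Gamma)$.  Since $\Gamma$ is normal in $\Mod_g$, so do its
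translates.  The case $\bk=\Q$ shows that they span a copy of $\Z[\Lambda]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maintheorem:kernel}]
The group $\cK_g$ is normal in $\Mod_g$, and Johnson \cite{JohnsonII} proved that $\cI_g/\cK_g$ is a finitely generated
abelian group.  Apply Theorem \ref{maintheorem:deep} with $\Gamma = \cK_g$ and $\bk = \Q$.
\end{proof}

\subsection{Cohomology (Theorem \ref{maintheorem:cohomology})}

\begin{proof}[Proof of Theorem \ref{maintheorem:cohomology}]
Let $V_k$ be the image of $\HH_d(\gamma_k(\cI_g);\bk)$ in $\HH_d(\cI_g;\bk)$.  These subspaces decrease with $k$, and by
Theorem \ref{maintheorem:deep} they are all infinite-dimensional.  We can therefore choose linearly independent vectors
$v_1,v_2,\ldots$ with $v_k \in V_k$.  Evaluation on them gives a surjection
\[\HH^d(\cI_g;\bk) \longrightarrow \Big(\prod_{k \geq 1} \bk\Big) \Big/ \Big(\bigoplus_{k \geq 1} \bk\Big)\]
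onto an infinite-dimensional vector space.  It suffices to show that this kills each $\omega \in \mathfrak{a}$ of degree $d$.

Write $\omega$ as a finite sum of products, each with a positive-degree factor pulled back from a nilpotent quotient.
For large $k$, the group $\gamma_k(\cI_g)$ maps trivially to all these quotients.  The restriction of $\omega$ to $\gamma_k(\cI_g)$
is then zero, so $\omega(v_k)=0$ for all large $k$.
\end{proof}

\end{document}
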